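\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem 1}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $\ell_\infty$-dimension of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$\ell_\infty$-dimension} $f_\infty(K_n)$ of the complete graph is the least integer $k$ such that every $n$-point metric space embeds isometrically in $\ell_\infty^k$. It is known that $n-f_\infty(K_n)$ is $O(\log n)$ and tends to infinity, but the published proof of the latter gives only an iterated logarithm.

We prove that $n-f_\infty(K_n)\geq(\log n)^{1/9}$ for all large $n$. Hence $n-f_\infty(K_n)=(\log n)^{\Theta(1)}$. Equivalently, the number of points needed to save $L$ coordinates is a single exponential in a power of $L$.
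\end{abstract}

\section{Introduction}

Let $\ell_\infty^k$ denote $\RR^k$ with the norm $\|x\|_\infty=\max_i|x_i|$. An \emph{isometric embedding} of a finite metric space $(V,d)$ in $\ell_\infty^k$ is a map $\phi:V\to\RR^k$ with $\|\phi(x)-\phi(y)\|_\infty=d(xy)$ for all $x,y\in V$. In the notation of Fiorini, Huynh, Joret and Muller~\cite{FHJM}, we write $f_\infty(K_n)$ for the least $k$ such that every $n$-point metric space has such an embedding. We let $[k]=\{1,\dots,k\}$, and all logarithms are binary.

Fr\'echet's embedding shows that $f_\infty(K_n)\leq n-1$, and it is an old problem to decide how many of these coordinates can be saved. Wolfe~\cite{Wolfe} proved that $f_\infty(K_n)\leq n-2$ for $n\geq4$. Holszty\'nski~\cite{Hol} and Witsenhausen~\cite{Wit} gave the lower bound $\lfloor 2n/3\rfloor$. Ball~\cite{Ball} raised it to $n-O(n^{3/4})$ by relating the problem to coverings of graphs by complete bipartite graphs. As pointed out in~\cite{FHJV}, a theorem of R\"odl and Ruci\'nski~\cite{RR} on such coverings yields
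\begin{equation}\label{eq:RR}
f_\infty(K_n)\geq n-O(\log n).
\end{equation}

In the other direction, Petrov, Stolyarov and Zatitskiy~\cite{PSZ} proved that $n-f_\infty(K_n)$ tends to infinity. They find a subspace in which all quadruples look alike, using Ramsey's theorem for $4$-uniform hypergraphs. Their argument therefore needs a tower of several exponentials in $L$ to save $L$ coordinates, whereas \eqref{eq:RR} only shows that one exponential is necessary. Our main result is that one exponential is enough.

\begin{theorem}\label{thm:main}
There exists a function $g_{\ref{thm:main}}(L)=2^{O(L^8\log L)}$ such that, for all integers $L\geq2$ and $n\geq g_{\ref{thm:main}}(L)$, every $n$-point metric space embeds isometrically in $\ell_\infty^{n-L}$.
\end{theorem}

Together with \eqref{eq:RR}, this determines the saving up to a constant in the exponent.

\begin{corollary}
For all large $n$, we have $(\log n)^{1/9}\leq n-f_\infty(K_n)\leq O(\log n)$.
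\end{corollary}

We do not determine the exponent. In particular, it remains open whether \eqref{eq:RR} is tight.

We follow the approach that \cite{FHJM} uses for minor-closed classes, which goes back to \cite{FHJV,Wit}. An embedding is viewed as a covering of the edges by flat sets, and coverings of pieces are merged. As with the frames of~\cite{FHJM}, our induction carries coverings in which some freedom is left for later use. Here the freedom is that each later point may choose which of its edges stay uncovered. The induction starts from a configuration of constant size, for which we use the classification of homogeneous spaces in~\cite{PSZ} and two of the constructions given there. We also use two standard Ramsey-theoretic devices: the end-homogeneous sequences of Erd\H{o}s and Rado~\cite{ER}, and the dichotomy between hereditarily dense graphs and graphs with a large sparse subset, as in Erd\H{o}s and Hajnal~\cite{EH}.

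In Section~\ref{sec:flat}, we describe the flat sets that we need. In Section~\ref{sec:clusters}, we show that two clusters with many short inner edges already give the desired saving. If there are no such clusters, we construct in Section~\ref{sec:guided} a sequence of points with good order properties, losing a factor exponential in a power of $L$ at each step. In Section~\ref{sec:flexible}, we show that $O(L^2)$ points of such a sequence suffice to save $L$ coordinates. The pieces are assembled in Section~\ref{sec:finish}.

\section{Flat coverings}\label{sec:flat}

Let $(V,d)$ be a finite metric space. We call its points \emph{vertices} and its pairs of points \emph{edges}. For a vertex $u$ and a set $A\subseteq V\setminus\{u\}$, let $uA=\{ux\mid x\in A\}$.

A set $F$ of edges is \emph{flat} if some $1$-Lipschitz function $f:V\to\RR$ satisfies $|f(x)-f(y)|=d(xy)$ for all $xy\in F$. (Such sets are called flattenable in~\cite{FHJM}.) Taking these functions as coordinates, we see that $(V,d)$ embeds isometrically in $\ell_\infty^k$ if and only if $k$ flat sets cover all edges. The function $d(u\,\cdot)$ shows that every star $uA$ is flat.

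We say that $S\subseteq V$ \emph{saves $L$} if the edges inside $S$ can be covered by $|S|-L$ flat sets. In this case, adding a star for each vertex outside $S$ gives an embedding of $(V,d)$ in $\ell_\infty^{|V|-L}$. Since $f_\infty(K_4)\leq 2$ and $1$-Lipschitz functions extend from subsets of $V$, every set of four vertices saves $2$.

For distinct vertices $u,v$, we put
\[
\Delta_{uv}(x)=d(ux)-d(vx).
\]

\begin{lemma}\label{lem:flat}
Let $u,v$ be distinct vertices and let $A,B\subseteq V\setminus\{u,v\}$.
\begin{enumerate}[(a)]
\item If $\Delta_{uv}(x)\leq\Delta_{uv}(y)$ for all $x\in A$ and $y\in B$, then $uA\cup vB$ is flat.
\item If $A\cap B=\emptyset$ and $\Delta_{uy}(x)\leq\Delta_{uy}(v)$ for all $x\in A$ and $y\in B$, then $\{uv\}\cup uA\cup vB$ is flat.
\item Every minimum-weight perfect matching between two disjoint sets of equal size is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
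For (a), choose $t$ with $\Delta_{uv}\leq t$ on $A$ and $\Delta_{uv}\geq t$ on $B$. The function $f=\min\{d(u\,\cdot),\,t+d(v\,\cdot)\}$ is $1$-Lipschitz. It satisfies $f(u)\leq0$ and $f(x)=d(ux)$ for $x\in A$, as well as $f(v)\leq t$ and $f(y)=t+d(vy)$ for $y\in B$.

For (b), let $f$ be the minimum of $d(u\,\cdot)$ and the functions $d(uv)-d(vy)+d(y\,\cdot)$ for $y\in B$. By hypothesis, $f(x)=d(ux)$ for $x\in A\cup\{v\}$. Moreover, $f(u)\leq0$ and $f(y)\leq d(uv)-d(vy)$ for $y\in B$.

For (c), let $G$ and $G'$ be the two sets. By linear programming duality, there is a function $\alpha$ with $\alpha(g')-\alpha(g)\leq d(gg')$ for all $g\in G$ and $g'\in G'$, with equality on the matching. Take $f=\min_{g\in G}(\alpha(g)+d(g\,\cdot))$.
\end{proof}

For distinct vertices $a,b,c,z$, consider the three sums
\[
\Sigma_1=d(ab)+d(cz),\qquad \Sigma_2=d(ac)+d(bz),\qquad \Sigma_3=d(az)+d(bc).
\]
The metric is \emph{generic} if these sums are always distinct. Their order is then the \emph{type} of $(a,b,c,z)$. Generic metrics are dense, and embeddability in $\ell_\infty^k$ is preserved under limits. Hence we assume from now on that $d$ is generic.

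\section{Two dense clusters}\label{sec:clusters}

A graph on a non-empty set $W$ is \emph{$\rho$-dense} if every $U\subseteq W$ with $|U|\geq\rho|W|$ spans at least $|U|^2/8$ edges. Given a real function $\Phi$ on a set of vertices, an edge $xy$ is \emph{$\Phi$-short} if $d(xy)\leq\Phi(x)+\Phi(y)$, and \emph{$\Phi$-long} if $d(xy)\geq\Phi(x)+\Phi(y)$. For a vertex $a$, we write
\[
d_a(xy)=d(xy)-d(ax)-d(ay).
\]

\begin{lemma}\label{lem:clusters}
There is an absolute constant $C_1$ with the following property. Let $L\geq2$, $0<\eps\leq2^{-L^2}$ and $\rho=\eps^{C_1L^4}$. Let $W,W'\subseteq V$ be disjoint and let $\Phi:W\cup W'\to\RR$. Suppose that the $\Phi$-short edges form a $\rho$-dense graph on each of $W$ and $W'$, and that at least $\eps|W||W'|$ edges between $W$ and $W'$ are $\Phi$-long. Then some set saves $L$.
\end{lemma}
\begin{proof}
We repeatedly use the following count. Start with a subset of $W$ (or of $W'$) of relative size at least $\theta$, called the \emph{current set}. In each of $k$ rounds, choose a vertex of the current set and then shrink the current set. Suppose that in each round at least a $\lambda$-fraction of the current set may be chosen, and at least a $\lambda$-fraction survives. Then a uniformly random sequence of $k$ vertices of $W$ (or of $W'$) is a possible outcome with probability at least $(\theta\lambda^k)^k$.

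All current sets below have relative size at least $\eps^{O(L^4)}$, and we choose $C_1$ so that this is at least $\rho$. Thus the current set $U$ always spans at least $|U|^2/8$ short edges. In particular, at least $|U|/8$ of its vertices have at least $|U|/8$ short neighbors in $U$.

\medskip\noindent\textbf{Step 1.}
At least an $\eps/2$-fraction of the vertices $p\in W'$ have at least $\eps|W|/2$ long neighbors in $W$. Fix such a $p$, and start with these neighbors as the current set. We perform $L^2+1$ rounds. In each round, we choose a vertex $u$ with at least $|U|/8$ short neighbors in $U$, and discard all other vertices.

The first chosen vertex is a \emph{leader}. In a later round, let $v$ be the most recent leader. If $ux$ is the longest side of the triangle $vux$ with respect to $d_p$ for at least half of the remaining vertices $x$, then we keep only these $x$, and $u$ becomes a leader. Otherwise we keep the other vertices, and $u$ is a \emph{follower} of $v$. The count applies with $\lambda=1/16$.

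We claim that every outcome contains a set $X$ of size $L$ and a further vertex $q$ such that
\begin{equation}\label{eq:apex}
d_p(xx')\leq\max\{d_p(xq),\,d_p(x'q)\}\qquad\text{for all distinct }x,x'\in X.
\end{equation}
If some leader has $L$ followers, take these as $X$ and the leader as $q$. Otherwise there are at least $L+1$ leaders. Let $u_1,\dots,u_{L+1}$ be the first of them, and take $X=\{u_1,\dots,u_L\}$ and $q=u_{L+1}$. For $i<j\leq L$, we have
\[
d_p(u_iu_j)\leq d_p(u_{i+1}u_j)\leq\dots\leq d_p(u_{j-1}u_j)\leq d_p(u_jq),
\]
which proves the claim. By \eqref{eq:apex}, there is a tournament on $X$ in which $x\to x'$ implies $d_p(xx')\leq d_p(xq)$, that is,
\begin{equation}\label{eq:tournament}
\Delta_{xp}(x')\leq\Delta_{xp}(q).
\end{equation}

There are at most $(L^2+1)^{L+1}$ choices for the positions of $X$ and $q$ in the outcome, and at most $2^{L^2}$ tournaments. By averaging, we can fix $X$ and a tournament on it, and find $\Omega_1\subseteq W\times W'$ of density $\theta_1\geq\eps^{O(L^2)}$ such that the following holds for all $(q,p)\in\Omega_1$. The set $X\cup\{q\}$ is a short clique of size $L+1$, all edges from $p$ to this clique are long, and \eqref{eq:tournament} holds whenever $x\to x'$.

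\medskip\noindent\textbf{Step 2.}
At least a $\theta_1/2$-fraction of the vertices $q\in W$ have at least $\theta_1|W'|/2$ neighbors in $\Omega_1$. Fix such a $q$, and start with these neighbors as the current set. In round $j\in[L]$, let $X_j=X\setminus\{x_1,\dots,x_{j-1}\}$. Since $\Delta_{z'z}=-\Delta_{zz'}$, every short edge in $U$ has an orientation $(z,z')$ for which the maximum of $\Delta_{zz'}$ on $X_j\cup\{q\}$ is attained in $X_j$. Some $x_j\in X_j$ attains it for at least $|U|^2/(8L)$ of these arcs. We choose a vertex $z_j$ that is the tail of at least $|U|/(16L)$ such arcs, and keep only their heads. In a last round, we choose any vertex $p$ of the current set. The count applies with $\lambda=1/(16L)$.

By averaging, we can fix the numbering $x_1,\dots,x_L$ of $X$ and the set $Z=\{z_1,\dots,z_L\}$, and find $\Omega_2\subseteq\Omega_1$ of density $\theta_2\geq\eps^{O(L^3)}$ in $W\times W'$ such that the following holds for all $(q,p)\in\Omega_2$. The set $Z\cup\{p\}$ is a short clique of size $L+1$, all edges between $Z$ and $X\cup\{q\}$ are long, and for all $j\in[L]$,
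\begin{equation}\label{eq:stair}
\Delta_{z_jy}(x)\leq\Delta_{z_jy}(x_j)\quad\text{for }x\in\{x_{j+1},\dots,x_L,q\},\ y\in\{z_{j+1},\dots,z_L,p\}.
\end{equation}

\medskip\noindent\textbf{Step 3.}
For each $p$ with at least $\theta_2|W|/2$ neighbors in $\Omega_2$, count the short cliques of size $L$ among these neighbors, with $\lambda=1/8$. By averaging, some short clique $Q=\{q_1,\dots,q_L\}\subseteq W$ has a common $\Omega_2$-neighborhood of relative size at least $\eps^{O(L^4)}$ in $W'$. This neighborhood contains a short clique $P=\{p_1,\dots,p_L\}$.

Now $X\cup Q$ and $Z\cup P$ are short cliques of size $2L$, and all edges between them are long. Therefore,
\begin{equation}\label{eq:cross}
d(xx')+d(yy')\leq d(xy')+d(yx')
\end{equation}
for all distinct $x,x'\in X\cup Q$ and distinct $y,y'\in Z\cup P$. For each $j\in[L]$, consider the three sets
\begin{align*}
&\{z_jx_j\}\ \cup\ z_j(\{x_{j+1},\dots,x_L\}\cup Q)\ \cup\ x_j(\{z_{j+1},\dots,z_L\}\cup P),\\
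&x_j\{x'\mid x_j\to x'\}\ \cup\ p_j((Q\cup Z\cup P)\setminus\{p_j\}),\\
&q_j((X\cup Q)\setminus\{q_j\})\ \cup\ z_j(Z\setminus\{z_j\}).
\end{align*}
The first is flat by \eqref{eq:stair} and Lemma~\ref{lem:flat}(b). The other two are flat by \eqref{eq:tournament}, \eqref{eq:cross} and Lemma~\ref{lem:flat}(a).

The sets of the first kind cover all $X$--$Z$, $Z$--$Q$ and $X$--$P$ edges. Those of the second kind cover the edges inside $X$ and the remaining edges meeting $P$. Those of the third kind cover all that is left. Hence $3L$ flat sets cover the edges inside a set of size $4L$.
\end{proof}

\section{Guided sequences}\label{sec:guided}

Consider a sequence of distinct vertices. Suppose that each vertex $v$ of the sequence comes with a linear order $<_v$ on the vertices before $v$, and with a set $\Pi_v$ of these vertices that is closed upwards in $<_v$. The sequence is \emph{guided} if the following conditions hold for its vertices.
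\begin{enumerate}[(G1)]
\item If $x<_vx'$ and $z$ is after $v$, then $\Delta_{vz}(x)\leq\Delta_{vz}(x')$.
\item If $x\in\Pi_v$ and $y,z$ are distinct vertices after $v$, then $\Delta_{vz}(y)\leq\Delta_{vz}(x)$.
\item If $a,b,c$ appear in this order, then the type of $(a,b,c,z)$ is the same for all $z$ after $c$.
\end{enumerate}
The point of the next lemma is that the sets $\Pi_v$ can be made large.

\begin{lemma}\label{lem:guided}
For $L\geq2$ and $K\geq L^2$, there is a number $g_{\ref{lem:guided}}(L,K)=2^{O(L^4K^2\log K+K^3)}$ with the following property. Suppose that $|V|\geq g_{\ref{lem:guided}}(L,K)$ and that no set saves $L$. Then a guided sequence $v_1,\dots,v_K$ can be built one vertex at a time. Moreover, before each step $i\geq2$, we may \emph{request} a non-empty set $A\subseteq\{v_1,\dots,v_{i-1}\}$, depending on the previous steps, and obtain $|A\cap\Pi_{v_i}|\geq|A|/2$.
\end{lemma}
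\begin{proof}
Let $\eps=1/(128\,K!)$, and let $\rho$ be as in Lemma~\ref{lem:clusters}. Call a function $\Phi$ \emph{admissible} on $R\subseteq V$ if there is no subset of $R$ on which the edges that are not $\Phi$-long form a $\rho$-dense graph. Admissibility passes to subsets of $R$.

We construct sets $R_1\supseteq R_2\supseteq\cdots$ and functions $\Phi_i$ admissible on $R_i$. For $i\geq2$, we will have $v_i\in R_{i-1}\setminus R_i$ and $\Phi_i\geq\Phi_{i-1}$ on $R_i$, together with the following properties.
\begin{enumerate}[(i)]
\item For all $z\in R_i$, the edge $v_iz$ is $\Phi_{i-1}$-long, and $\Delta_{v_iz}$ increases along $<_{v_i}$.
\item If $x\in\Pi_{v_i}$ and $yz$ is a $\Phi_i$-long edge in $R_i$, then $\Delta_{v_iz}(y)\leq\Delta_{v_iz}(x)$.
\item For $j<k<i$, the type of $(v_j,v_k,v_i,z)$ is the same for all $z\in R_i$.
\end{enumerate}
These imply (G1)--(G3). For (G2), note that if $i<j<k$, then $v_jv_k$ is $\Phi_{j-1}$-long by (i), and hence $\Phi_i$-long. We start with an arbitrary $v_1$, with $R_1=V\setminus\{v_1\}$ and $\Phi_1=0$.

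Consider step $i\geq2$, and assume that $|R_{i-1}|\geq\eps^{-1}\rho^{-2}$. By admissibility, some $U\subseteq R_{i-1}$ with $|U|\geq\rho|R_{i-1}|$ spans at least $|U|^2/8$ edges that are $\Phi_{i-1}$-long. Orient these edges arbitrarily. Each arc $(y,y')$ orders $v_1,\dots,v_{i-1}$ by increasing value of $\Delta_{yy'}$. Keep only the arcs giving the most frequent order $\prec$. In some bipartition of $U$, at least a quarter of them, and thus at least $4\eps|U|^2$, go from the first part to the second. By repeatedly deleting vertices of small degree, we obtain a bipartite graph $\Gamma$ with sides $Y,Y'$ and minimum degree at least $4\eps|U|$. All its edges are $\Phi_{i-1}$-long, and all give the order $\prec$ when directed from $Y$ to $Y'$.

Choose $a\in A$ such that at least half of $A$ is $\succeq a$ and at least half of $A$ is $\preceq a$. Let $\eta$ be the least real number for which the edges with $d_a\leq\eta$ form a $\rho$-dense graph on some subset $W$ of $Y$ or of $Y'$. It exists because $|Y|>1/\rho$, so that the complete graph on $Y$ is $\rho$-dense. Exchanging the sides and reversing $\prec$ if necessary, we may assume that $W\subseteq Y$. We let $<_{v_i}$ be $\prec$, and put $\Pi_{v_i}=\{x\mid x\succeq a\}$. This fulfills the request.

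Let $Y''$ be the set of vertices of $Y'$ with at least $2\eps|W|$ neighbors in $W$ in the graph $\Gamma$. Counting the edges of $\Gamma$ leaving $W$ gives $|Y''|\geq2\eps|U|$. For $y\in Y''$, let $\mu(y)$ be a median of $d_a(xy)$ over its neighbors $x\in W$. Define two functions on $Y''$ by
\[
\Psi(y)=d(ay)+\eta/2,\qquad \Psi'(y)=d(ay)+\mu(y)-\eta/2.
\]
The function $\Psi$ is admissible on $Y''$, by the minimality of $\eta$.

We claim that $\Psi'$ is also admissible on $Y''$. Otherwise, the $\Psi'$-short edges form a $\rho$-dense graph on some $W'\subseteq Y''$. Let $\Phi$ equal $d(a\,\cdot)+\eta/2$ on $W$ and $\Psi'$ on $W'$. For $x\in W$ and $y\in W'$, the edge $xy$ is $\Phi$-long if and only if $d_a(xy)\geq\mu(y)$. For each $y$, this holds for at least $\eps|W|$ vertices $x$. By Lemma~\ref{lem:clusters}, some set saves $L$, a contradiction.

Each $y\in Y''$ also has at least $\eps|W|$ neighbors $x\in W$ with $d_a(xy)\leq\mu(y)$. Hence there is a vertex $v_i\in W$ with at least $\eps|Y''|$ neighbors $y\in Y''$ such that $d_a(v_iy)\leq\mu(y)$. On at least a third of these neighbors, the same one of the three admissible functions $\Phi_{i-1},\Psi,\Psi'$ is the largest. Let $\Phi_i$ be this function. Among these neighbors, keep at least a $6^{-K^2}$-fraction satisfying (iii), and call the resulting set $R_i$.

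Property (i) holds by the choice of $\Gamma$. If $yz$ is a $\Phi_i$-long edge in $R_i$, then $d(yz)\geq\Psi'(y)+\Psi(z)$, and so $d_a(yz)\geq\mu(y)\geq d_a(v_iy)$. This rearranges to $\Delta_{v_iz}(y)\leq\Delta_{v_iz}(a)$. Together with (i), this gives (ii).

Finally, $|R_i|\geq\frac23\eps^2\rho\,6^{-K^2}|R_{i-1}|$ and $\log(1/\rho)=O(L^4K\log K)$. Thus a space of the stated size allows $K$ steps.
\end{proof}

\section{Flexible coverings}\label{sec:flexible}

In this section, all vertices belong to a guided sequence that is being built as in Lemma~\ref{lem:guided}. Our choices depend only on the steps already made, and our conclusions hold however the sequence continues. When no request is mentioned, the request is arbitrary.

Let $S$ be a set of vertices, and let $\mathcal C$ be a family of disjoint non-empty subsets of $S$, called \emph{groups}. A \emph{transversal} consists of one vertex from each group. We say that $(S,\mathcal C)$ is \emph{$\sigma$-flexible} if the following holds. However we assign a transversal $D_z$ to each vertex $z$ after $S$, there are $|S|-\sigma$ flat sets covering all edges inside $S$ and all edges $xz$ with $z$ after $S$ and $x\in S\setminus D_z$. We call $D_z$ the \emph{debt} of $z$. In particular, $S$ then saves $\sigma$.

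\subsection{Hosts and links}

The first of our two tools lets one flat set pay the debts of two vertices. We write $A<_gA'$ if $x<_gx'$ for all $x\in A$ and $x'\in A'$.

\begin{lemma}\label{lem:hosts}
Let $G$ and $B$ be sets of equal size, with all of $G$ before all of $B$. For each $g\in G$, let $A_g$ and $A'_g$ be sets of vertices before $g$ with $A_g<_gA'_g$ and $A'_g\subseteq\Pi_g$. Then there are a bijection $\pi:G\to B$ and $|G|+1$ flat sets that cover, for each $g\in G$, the edges of $gA_g$, the edges of $\pi(g)A'_g$, and all edges from $g$ to later vertices.
\end{lemma}
\begin{proof}
Let $\pi$ be a minimum-weight perfect matching, which is flat by Lemma~\ref{lem:flat}(c). For $g\in G$, let $Z_g$ consist of all vertices after $g$ except $\pi(g)$. The set $g(A_g\cup Z_g)\cup\pi(g)A'_g$ is flat by (G1), (G2) and Lemma~\ref{lem:flat}(a).
\end{proof}

We call the vertices of $G$ \emph{hosts} and those of $B$ \emph{guests}.

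\begin{lemma}\label{lem:links}
Let $m$ be a vertex, let $e\in\Pi_m$, and let $A<_m\{e\}$. For every partition $Z_1,Z_2$ of the vertices after $m$, the set $\{me\}\cup m(A\cup Z_1)\cup eZ_2$ is flat.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:flat}(b) with $u=m$ and $v=e$. Its hypothesis follows from (G1) and (G2).
\end{proof}

We call such a set a \emph{link} of $m$ with \emph{anchor} $e$. Links let new vertices join existing groups, as follows. Suppose that we enlarge a flexible pair by some later vertices, and that some of these have links anchored in old groups. Add each such vertex to the group of its anchor. Let $z$ come after all new vertices, and let $D_z$ be a transversal of the enlarged groups. Replacing each new vertex of $D_z$ by its anchor gives a transversal of the old groups, which we use as the old debt of $z$. The link of a new vertex $m$ with anchor $e$ covers $ez$ if $m\in D_z$, and covers $mz$ otherwise. This takes care of all required edges from $z$ to the old vertices and to the linked vertices. We use this observation in each application of Lemma~\ref{lem:links} below.

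\subsection{Getting started}

We first obtain a constant saving with groups of size one. The division into cases and the first two constructions in the next proof are taken from~\cite{PSZ}. We repeat them because we must also cover the edges to later vertices.

\begin{lemma}\label{lem:singletons}
For each $s\in\NN$, there is a number $g_{\ref{lem:singletons}}(s)$ such that every $g_{\ref{lem:singletons}}(s)$ consecutive vertices contain sets $E\subseteq S$ with $|E|=s$ for which $(S,\{\{e\}\mid e\in E\})$ is $s$-flexible.
\end{lemma}
\begin{proof}
By Ramsey's theorem, there is a large set $H$ of vertices in which all increasing quadruples have the same type. Delete the last vertex of $H$. By (G3), any three vertices of $H$ followed by any later vertex still have this type. The sum $\Sigma_1$ cannot be the middle one. Indeed, on five vertices numbered $1,\dots,5$, the three quantities $(\Sigma_1-\Sigma_3)(1,2,3,4)$, $(\Sigma_1-\Sigma_3)(2,3,4,5)$ and $(\Sigma_2-\Sigma_1)(1,2,4,5)$ add up to zero.

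Write $<$ for the order of the sequence. For distinct vertices with $u<v$ and $x<y$, the difference $\Delta_{uv}(x)-\Delta_{uv}(y)$ equals
\[
\begin{cases}
\Sigma_2-\Sigma_3&\text{if }x<y<u<v\text{ or }u<v<x<y,\\
\Sigma_1-\Sigma_3&\text{if }x<u<y<v\text{ or }u<x<v<y,\\
\Sigma_1-\Sigma_2&\text{if }u<x<y<v\text{ or }x<u<v<y,
\end{cases}
\]
where the sums refer to the increasing quadruple. In each case below, we describe an ordered set $S$ of size bounded in terms of $s$, which we then place inside $H$. All flat sets come from Lemma~\ref{lem:flat}(a), and only vertices in $S$ or after $S$ are considered.

\medskip\noindent\textbf{Case 1: $\Sigma_1>\Sigma_2>\Sigma_3$.}
Here $\Delta_{uv}$ decreases along $S$, and is smaller still after $S$. For $u,v,t\in S$ with $u<v$, let $F(u,v;t)$ join $u$ to all vertices $x\geq t$ and $v$ to all vertices $x\leq t$, where $x\notin\{u,v\}$. This set is flat.

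Start with $S=E$ a single vertex. Given $S=\{t_1<\dots<t_k\}$, put $k+3$ new vertices $a<b<c_1<\dots<c_{k+1}$ in front of it. The sets $F(a,c_2;b)$ and $F(b,c_2;c_1)$ cover $c_1c_2$ and all edges at $a$ and $b$. The $k$ sets $F(c_i,c_{i+1};t_i)$ cover all other edges at the vertices $c_i$, except those from $c_{k+1}$ to the vertices after $S$. We have used $k+2$ sets, and we add $c_{k+1}$ to $E$.

\medskip\noindent\textbf{Case 2: $\Sigma_1>\Sigma_3>\Sigma_2$.}
Here $\Delta_{uv}$ is largest at the predecessor of $u$ in $S$ and smallest at the successor of $v$ in $S$. Start with $S=E$ of size $s$, and treat the edges $ab$ inside $E$, with $a<b$, one at a time. Insert vertices $o<o'$ immediately after $a$ and immediately before $b$, respectively. One flat set consists of $ba$ and the edges from $o$ to all vertices present except $b$. Another consists of $ob$ and the edges from $o'$ to all vertices present except $o$. These two sets cover $ab$ and all new edges.

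\medskip\noindent\textbf{Case 3: $\Sigma_1$ is the smallest sum.}
Here $\Delta_{uv}$ is smaller before $u$ than after $v$, and it orders the vertices of $S$ before $u$ in a way that does not depend on $u$ and $v$. Start with $S=E$ a single vertex. To enlarge $E$, append vertices $y<h_0<\dots<h_k$, where $k=|E|+1$. List $E\cup\{y\}$ as $e_1,\dots,e_k$ in decreasing order of $\Delta_{h_0h_1}$. Let $Z_i$ be the set of vertices after $h_i$. The $k+1$ sets
\[
yE\cup h_0Z_0\qquad\text{and}\qquad h_{i-1}\{e_i,\dots,e_k\}\cup h_i(\{e_1,\dots,e_i\}\cup Z_i)\quad(i\in[k])
\]
are flat. Together with the old sets, they cover all edges required for $E\cup\{y\}$.
\end{proof}

We need groups that can be chosen at random. A \emph{$(k,\sigma)$-block} is a pair $(S,W)$ with $W\subseteq S$ such that, for every map $\chi:W\to[k]$, there are groups $C_1,\dots,C_k$ with $\chi^{-1}(j)\subseteq C_j$ for which $(S,\{C_1,\dots,C_k\})$ is $\sigma$-flexible. We call $W$ the \emph{pool}.

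\begin{lemma}\label{lem:base}
There is an absolute constant $c_0$ with the following property. For each $w\in\NN$, a number of consecutive steps depending only on $w$ suffices to produce a $(16,3)$-block $(S,W)$ with $|W|=w$ and $|S|\leq c_0+2w$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:singletons} with $s=64$, and then request the resulting set $E$ many times. By the pigeonhole principle and Ramsey's theorem, the new vertices contain a set $H$ of size $32+2w$ with two properties. All orders $<_v$ with $v\in H$ agree on $E$, and the position of $x$ relative to $E$ in $<_v$ is the same for all $x,v\in H$ with $x$ before $v$.

The largest $32$ elements of $E$ lie in $\Pi_v$ for all $v\in H$. At least $16$ of them lie on the same side of that common position. Let $e_1,\dots,e_{16}$ be $16$ such elements, in decreasing order. Adding a star for each of the other $48$ vertices of $E$, we get a $16$-flexible pair with groups $\{e_1\},\dots,\{e_{16}\}$.

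We use the vertices of $H$ in order, and first add a vertex $m_j\in H$ to each group $\{e_j\}$, four at a time. Suppose that $m_1,\dots,m_{4r}$ have been added. For all later $v\in H$, the same element of each pair $\{e_j,m_j\}$ is the larger one in $<_v$. Let $D^+$ consist of these larger elements. Let $D^-$ consist of the smaller elements together with $e_{4r+1},\dots,e_{16}$. The vertices $m_j$ are either all above or all below $e_1,\dots,e_{16}$. In both cases,
\begin{equation}\label{eq:split}
D^-<_vD^+\quad\text{and}\quad D^+\subseteq\Pi_v\qquad\text{for all later }v\in H.
\end{equation}

Take the next four vertices of $H$ as hosts, and the four after them as guests $m_{4r+1},\dots,m_{4r+4}$. Give each host the debt $D^-$, and each guest the debt $D^+\cup\{e_{4r+1},\dots,e_{16}\}$. By \eqref{eq:split} and Lemma~\ref{lem:hosts}, five flat sets cover the debts of the hosts, the edges from the hosts to later vertices, and the edges from the guests to $D^+$.

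Each guest $m_j$ gets a link with anchor $e_j$. This link also joins $m_j$ to $e_{j+1},\dots,e_{16}$, and joins $e_j$ to the later guests. The four links cover the rest of the debts of the guests. Two more flat sets cover the edges among the four guests. We have used $11$ sets for $8$ vertices. After four such rounds, the pair is $4$-flexible and every group has two elements.

Finally, take $w$ more hosts with debt $D^-$, followed by a set $W$ of $w$ guests with debt $D^+$. Lemma~\ref{lem:hosts} applies again and uses $w+1$ sets. Given $\chi:W\to[16]$, give each $m\in W$ a link with anchor $e_{\chi(m)}$ that also joins $m$ to the later vertices of $W$. We have used $2w+1$ sets for $2w$ vertices, so the result is $3$-flexible.
\end{proof}

\subsection{Merging blocks}

We now merge two blocks at the cost of two flat sets. Since the initial saving is $3$, this makes the saving grow exponentially.

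\begin{lemma}\label{lem:merge}
There is an absolute constant $w_0$ with the following property. For each $h\geq0$, we can produce in $O(4^h)$ consecutive steps a $(2^{h+4},\,2^h+2)$-block $(S,W)$ with $|W|=3^hw_0$ and $|S|\leq(4h+3)3^hw_0$.
\end{lemma}
\begin{proof}
Choose an even integer $w_0\geq c_0$ so large that
\begin{equation}\label{eq:union}
(8h+21)\,3^hw_0\cdot2^{h+4}\exp\bigl(-(3/2)^hw_0/64\bigr)<1\qquad\text{for all }h\geq0.
\end{equation}
The case $h=0$ is Lemma~\ref{lem:base}. For the step from $h$ to $h+1$, write $k=2^{h+4}$, $\sigma=2^h+2$, $w=3^hw_0$ and $s=(4h+3)w$.

For $i=1,2,3$ in turn, produce a $(k,\sigma)$-block $(S_i,W_i)$ by induction, and then request $W_i$ a total of $s+6w$ times, obtaining a set $G_i$. After this, request $W_1\cup W_2\cup W_3$ a total of $9w$ times. For each of these last vertices $m$, the set $\Pi_m$ contains at least half of $W_1\cup W_2\cup W_3$. Hence it contains at least a quarter of each of some two pools. We can therefore find indices $i<j$ and a set $W$ of $3w$ of these vertices such that
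\[
|\Pi_m\cap W_i|\geq w/4\quad\text{and}\quad|\Pi_m\cap W_j|\geq w/4\qquad\text{for all }m\in W.
\]
Choose $G\subseteq G_i$ with $|G|=|S_j|+6w$, and $G'\subseteq G_j$ with $|G'|=3w$. Let
\[
S=S_i\cup G\cup S_j\cup G'\cup W.
\]
The five parts appear in this order, and $|S|\leq3s+12w=(4h+7)3^{h+1}w_0$.

For $g\in G$, split $W_i$ into a lower and an upper half with respect to $<_g$. The upper half is contained in $\Pi_g$. These halves and the sets $\Pi_m\cap W_i$ for $m\in W$ form a family of at most $2s+15w=(8h+21)w$ subsets of $W_i$, each of size at least $w/4$. In a uniformly random $k$-coloring of $W_i$, a given color is missing from a given one of these subsets with probability at most $\exp(-w/(4k))$. By \eqref{eq:union}, there is a coloring in which each subset contains all $k$ colors. Let $\mathcal C_i$ be the groups that the block $(S_i,W_i)$ provides for this coloring. Define $\mathcal C_j$ in the same way, using $W_j$ and $G'$.

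Each $g\in G$ now has two transversals $A_g$ and $A'_g$ of $\mathcal C_i$, taken from the lower and the upper half, with $A_g<_gA'_g$ and $A'_g\subseteq\Pi_g$. Apply Lemma~\ref{lem:hosts} with hosts $G$ and guests $S_j\cup G'\cup W$. With respect to $\mathcal C_i$, give $g$ the debt $A_g$ and give $\pi(g)$ the debt $A'_g$. The $|G|+1$ sets of the lemma cover all these debts, as well as all edges from $G$ to later vertices. In the same way, hosts $G'$ and guests $W$ give $|G'|+1$ sets. These cover the debts of $G'\cup W$ with respect to $\mathcal C_j$, as well as all edges from $G'$ to later vertices.

Number the groups of $\mathcal C_i\cup\mathcal C_j$ from $1$ to $2k$, and let $\chi:W\to[2k]$ be given. For each $m\in W$, the set $\Pi_m$ meets every group. Give $m$ a link anchored in group $\chi(m)$ that also joins $m$ to the later vertices of $W$, and add $m$ to this group.

Any debts of the vertices after $S$ translate into debts with respect to $\mathcal C_i$ and $\mathcal C_j$, as explained after Lemma~\ref{lem:links}. The flexibility of $(S_i,\mathcal C_i)$ and $(S_j,\mathcal C_j)$ then covers all remaining edges. The total number of flat sets is
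\[
(|S_i|-\sigma)+(|G|+1)+(|S_j|-\sigma)+(|G'|+1)+|W|=|S|-(2\sigma-2).
\]
Since $2\sigma-2=2^{h+1}+2$, the pair $(S,W)$ is the required block.

If $K_h$ denotes the number of steps used for $h$, then $K_{h+1}\leq3K_h+O((h+1)3^h)$. Hence $K_h=O((h+1)^23^h)=O(4^h)$.
\end{proof}

\section{Finishing the proof}\label{sec:finish}

We can now prove our main result, which we restate.

\begin{mainagain}
There exists a function $g_{\ref{thm:main}}(L)=2^{O(L^8\log L)}$ such that, for all integers $L\geq2$ and $n\geq g_{\ref{thm:main}}(L)$, every $n$-point metric space embeds isometrically in $\ell_\infty^{n-L}$.
\end{mainagain}
\begin{proof}
Let $h=\lceil\log L\rceil$. Choose $K\geq L^2$ with $K=O(L^2)$ such that $K$ steps suffice in Lemma~\ref{lem:merge}. Put $g_{\ref{thm:main}}(L)=g_{\ref{lem:guided}}(L,K)=2^{O(L^8\log L)}$.

Let $(V,d)$ be a generic metric space with $n\geq g_{\ref{thm:main}}(L)$ points, and suppose that no set saves $L$. By Lemma~\ref{lem:guided}, we can build a guided sequence of length $K$ with the requests prescribed by Lemma~\ref{lem:merge}. This produces a set that saves $2^h+2\geq L$, a contradiction. Hence some set saves $L$, and $(V,d)$ embeds isometrically in $\ell_\infty^{n-L}$.
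\end{proof}

\end{document}
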